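\documentclass[12pt,letterpaper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Cov}{Cov}

\title{Moments of the Site Frequency Spectrum of the Bolthausen-Sznitman
Coalescent: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Kersting, Siri-J\'egousse and Wences
for the first and second moments of the branch lengths and of the site
frequency spectrum of the Bolthausen-Sznitman coalescent. We also restore a
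factor $2$ that is missing from one term of the variance. The proof starts from
the merger rates and uses only Vandermonde's identity and the Markov property.
\end{abstract}

\section{Introduction}

The Bolthausen-Sznitman coalescent \cite{BS98} is a model for genealogies in
which many ancestral lines can merge at once. It was discovered in the study of
spin glasses, and it owes its place in population genetics to its appearance in
populations that evolve under selection \cite{BBS13,NH13}.

A genealogy is observed through the mutations that fall on it. Suppose that they
arrive along the branches as a Poisson process of rate $\theta$, each at a new
site. The \textit{Site Frequency Spectrum} (SFS) of a sample of size $n$ lists
the numbers $SFS_{n,b}$, $1\le b\le n-1$, of mutations carried by exactly $b$
individuals. Its means and covariances are needed in order to compare a
genealogical model with data, and for Kingman's coalescent they go back to Fu
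\cite{Fu95}.

For the Bolthausen-Sznitman coalescent they are the content of the main theorem
of Kersting, Siri-J\'egousse and Wences \cite[Theorem 3.1]{KSW}. The mean is
\begin{equation*}
\E[SFS_{n,b}]=\frac{\theta n}{b!\,(n-b)!}\int_0^1
\frac{\Gamma(b-p)\,\Gamma(n-b+p)}{\Gamma(1-p)\,\Gamma(1+p)}\,dp,
\end{equation*}
and the second moments are double integrals of the same kind. In this work we
give a simpler proof of this theorem, for all sample sizes and all family sizes.
One term of the variance needs a correction, which we explain in
Section~\ref{sec:moments}.

The proof in \cite{KSW}, the only earlier one we know, rests on the theorem of
Goldschmidt and Martin \cite{GM05} that the coalescent can be obtained by
cutting a random recursive tree. The first moment is then derived from the
Poisson-Dirichlet law of the block frequencies in the infinite coalescent. The
second moments are found by growing the tree node by node under constraints,
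once for disjoint blocks and once for nested blocks. Among related results,
recursions for the moments of the SFS of general $\Lambda$-coalescents are given
in \cite{BBE13}, exact moments of external branch lengths in \cite{DM13}, and
laws of large numbers for small families in \cite{DK19}.

Our method needs neither the tree construction nor the infinite coalescent. We
colour the sample and consider a product of rising factorials, one for each
colour. The transition semigroup merely rescales the arguments of such a product
(Lemma~\ref{le:main}). Since the rising factorial $(-1)_m$ vanishes for
$m\geq2$, the indicator that a given set is a block is itself one of these
products, up to sign. One application of the lemma therefore gives the first
moment. Two applications give the second moments, with disjoint and nested
blocks differing only by a sign.

Lemma~\ref{le:main} has close relatives. Its one-colour case is a moment formula
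of M\"ohle \cite[Section 3]{Moh15}, who deduced it from the spectral
decomposition in \cite{MP14} and iterated it over several times. The
cancellation of factorials in our proof is the one by which Kukla and Pitters
\cite[Lemma 1]{KP15} verify the right eigenvectors of the generator; up to
constants, those eigenvectors are the lowest-order coefficients of our products.
The lemma could also be obtained by summing the transition probabilities of
\cite[Proposition 1.4]{BS98}. We use none of these results. What we add is the
use of the argument $-1$ to single out blocks, in \eqref{eq:indicator} and
\eqref{eq:split}. The resulting block probabilities, and the final summation
over blocks, are as in \cite{KSW}.

In Section~\ref{sec:prelim} we prove the lemma and compute the probabilities of
one and of two given blocks. In Section~\ref{sec:moments} we state the moment
formulas (Theorem~\ref{th:main} and Corollary~\ref{cor:SFS}), and in
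Section~\ref{sec:proofs} we prove them.

\section{Preliminaries}\label{sec:prelim}

Fix $n\geq2$. The Bolthausen-Sznitman $n$-coalescent $(\Pi(t))_{t\geq0}$ is the
Markov chain on the partitions of $[n]=\{1,\dots,n\}$ that starts from the
singletons and in which, when there are $m$ blocks, any given $k\geq 2$ of them
merge at rate
\begin{equation*}
\lambda_{m,k}=\frac{(k-2)!\,(m-k)!}{(m-1)!}.
\end{equation*}
The total jump rate is thus $\sum_{k=2}^m\frac{m}{k(k-1)}=m-1$. We write $Q$ for
the generator and $\E_\pi$ for the expectation when the chain is started from
$\pi$ instead. Rising factorials are denoted by $(x)_m=x(x+1)\cdots(x+m-1)$,
with $(x)_0=1$. Note that
\begin{equation}\label{eq:rising}
(x)_{m+1}=x\,(x+1)_m\quad(m\geq0),\qquad (-1)_m=-\Ind{m=1}\quad(m\geq1).
\end{equation}

A \textit{colouring} is a list $\bA=(A_1,\dots,A_r)$ of disjoint, possibly empty
sets with union $[n]$. Let $\bx\in\R^r$. If every block of the partition $\pi$
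lies in a single $A_i$, we put
\begin{equation*}
H^{\bA}_{\bx}(\pi)=\frac{(x_1)_{m_1}\cdots(x_r)_{m_r}}{(m-1)!},
\end{equation*}
where $m_i$ is the number of blocks in $A_i$ and $m=m_1+\dots+m_r$. If some
block of $\pi$ contains two colours, we put $H^{\bA}_{\bx}(\pi)=0$.

\begin{lemma}\label{le:main}
For all $\bA$, $\bx$, $\pi$ and $t\geq0$, with $p=e^{-t}$,
\begin{equation*}
\E_\pi\big[H^{\bA}_{\bx}(\Pi(t))\big]=\frac1p\,H^{\bA}_{p\bx}(\pi).
\end{equation*}
\end{lemma}

\begin{proof}
Differentiate Vandermonde's identity
$(x+y)_m=\sum_{k=0}^m\binom mk(y-1)_k(x+1)_{m-k}$ with respect to $y$ at $y=0$.
The derivative of $(y-1)_k$ there is $0$ for $k=0$, is $1$ for $k=1$, and is
$-(k-2)!$ for $k\geq2$. After multiplying by $x$ and using \eqref{eq:rising} we
get, for all $m\geq0$,
\begin{equation}\label{eq:vandermonde}
\sum_{k=2}^m\binom mk(k-2)!\,(x)_{m-k+1}=\Big(m-x\frac{d}{dx}\Big)(x)_m .
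\end{equation}

Write $H_\bx=H_\bx^{\bA}$, and let $\pi$ have $m$ blocks, each of a single
colour. A merger of blocks of different colours sends $H_\bx$ to $0$. A merger
of $k$ blocks of colour $i$ replaces $m_i$ by $m_i-k+1$, and it replaces the
denominator by $(m-k)!$, which cancels against the same factor in
$\lambda_{m,k}$. Hence, by \eqref{eq:vandermonde},
\begin{align*}
QH_\bx(\pi)
&=\sum_{i=1}^r\frac{\prod_{j\neq i}(x_j)_{m_j}}{(m-1)!}
  \sum_{k=2}^{m_i}\binom{m_i}{k}(k-2)!\,(x_i)_{m_i-k+1}-(m-1)H_\bx(\pi)\\
&=\sum_{i=1}^r\Big(m_i-x_i\frac{\partial}{\partial x_i}\Big)H_\bx(\pi)
  -(m-1)H_\bx(\pi)\\
&=\Big(1-\sum_{i=1}^r x_i\frac{\partial}{\partial x_i}\Big)H_\bx(\pi).
\end{align*}
If $\pi$ has a block with two colours, then so does every coarser partition, and
the first and last expressions are both $0$. By the chain rule,
$u_t=e^tH_{e^{-t}\bx}$ therefore solves $\frac{d}{dt}u_t=Qu_t$ with $u_0=H_\bx$.
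The state space is finite, so $u_t=e^{tQ}H_\bx$, which is the claim.
\end{proof}

We now apply the lemma twice. Below, $B,B_1,B_2$ are nonempty proper subsets of
$[n]$ of sizes $b,b_1,b_2$, complements are taken in $[n]$, and $p=e^{-t}$,
$p_i=e^{-t_i}$.

\subsection{Probability of one block}

For every partition $\pi$,
\begin{equation}\label{eq:indicator}
\Ind{B\in\pi}=-H^{B,B^c}_{-1,1}(\pi).
\end{equation}
Indeed, by \eqref{eq:rising} the right side vanishes unless $B$ is a block. If
$B$ is one of $m$ blocks, it equals $(1)_{m-1}/(m-1)!=1$. Lemma~\ref{le:main},
with the chain started from the singletons, now gives
\begin{equation}\label{eq:one}
\P(B\in\Pi(t))=-\frac{(-p)_b\,(p)_{n-b}}{p\,(n-1)!}
=\frac{p\,(1-p)_{b-1}(1+p)_{n-b-1}}{(n-1)!}.
\end{equation}

\subsection{Probability of two blocks}

\begin{lemma}\label{le:two}
Let $P=\P(B_1\in\Pi(t_1),\,B_2\in\Pi(t_2))$. If $B_1\subseteq B_2$ and
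$t_1\leq t_2$, then
\begin{equation}\label{eq:nested}
P=\frac{p_2\,(1-p_1)_{b_1-1}(p_1-p_2)_{b_2-b_1}(1+p_2)_{n-b_2-1}}{(n-1)!}.
\end{equation}
If $B_1\cap B_2=\emptyset$, then for all $t_1,t_2\geq 0$,
\begin{equation}\label{eq:disjoint}
P=\frac{(p_1\wedge p_2)\,(1-p_1)_{b_1-1}(1-p_2)_{b_2-1}(p_1+p_2)_{n-b_1-b_2}}
{(n-1)!}.
\end{equation}
\end{lemma}

\begin{proof}
As \eqref{eq:disjoint} is symmetric in the two indices, we may assume
$t_1\leq t_2$ in both cases. Put $(D,\varepsilon)=(B_2,-1)$ in the nested case
and $(D,\varepsilon)=(B_2^c,1)$ in the disjoint case. Then $B_1\subseteq D$, and
\eqref{eq:indicator} reads
$\Ind{B_2\in\pi}=-H^{D,D^c}_{\varepsilon,-\varepsilon}(\pi)$.

Giving $B_1$ a colour of its own, we have for all real $x,y$
\begin{equation}\label{eq:split}
\Ind{B_1\in\pi}\,H^{D,D^c}_{x,y}(\pi)
=-x\,H^{B_1,\,D\setminus B_1,\,D^c}_{-1,\,x+1,\,y}(\pi).
\end{equation}
Indeed, both sides vanish unless $B_1$ is a block and no block meets both $D$
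and $D^c$. In that case \eqref{eq:split} follows from $(x)_{j+1}=x(x+1)_j$,
where $j$ is the number of blocks in $D\setminus B_1$.

Let $q=e^{-(t_2-t_1)}=p_2/p_1$. We use the Markov property at time $t_1$ with
Lemma~\ref{le:main}, then \eqref{eq:split}, and then Lemma~\ref{le:main} again:
\begin{align*}
P&=-\frac1q\,\E\Big[\Ind{B_1\in\Pi(t_1)}\,
   H^{D,D^c}_{\varepsilon q,\,-\varepsilon q}(\Pi(t_1))\Big]\\
 &=\varepsilon\,\E\Big[H^{B_1,\,D\setminus B_1,\,D^c}
   _{-1,\,1+\varepsilon q,\,-\varepsilon q}(\Pi(t_1))\Big]
  =\frac{\varepsilon\,(-p_1)_{b_1}\,(p_1+\varepsilon p_2)_{|D|-b_1}\,
   (-\varepsilon p_2)_{n-|D|}}{p_1\,(n-1)!}.
\end{align*}
By \eqref{eq:rising} this is \eqref{eq:nested} for $\varepsilon=-1$, and
\eqref{eq:disjoint} for $\varepsilon=1$.
\end{proof}

\section{Moments of the Site Frequency Spectrum}\label{sec:moments}

For $1\leq b\leq n-1$, the total length of the branches that carry $b$
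individuals is
\begin{equation}\label{eq:length}
\ell_{n,b}=\sum_{B\subset[n],\,|B|=b}\ \int_0^\infty\Ind{B\in\Pi(t)}\,dt .
\end{equation}
Its moments are expressed through the following integrals, where
$1\le b_1\leq b_2\le n-1$ and the last one is used only for $b_1+b_2\leq n$:
\begin{align*}
L_1(n,b)&=\int_0^1\frac{(1-p)_{b-1}(1+p)_{n-b-1}}{b!\,(n-b)!}\,dp,\\
L_2(n,b_1,b_2)&=\int_0^1\!\!\int_0^{p_1}
\frac{(1-p_1)_{b_1-1}(p_1-p_2)_{b_2-b_1}(1+p_2)_{n-b_2-1}}
{b_1!\,(b_2-b_1)!\,(n-b_2)!}\,\frac{dp_2\,dp_1}{p_1},\\
L_3(n,b_1,b_2)&=\int_0^1\!\!\int_0^1
\frac{(1-p_1)_{b_1-1}(1-p_2)_{b_2-1}(p_1+p_2)_{n-b_1-b_2}}
{b_1!\,b_2!\,(n-b_1-b_2)!}\,\frac{dp_2\,dp_1}{p_1\vee p_2}.
\end{align*}
Since $(x)_m=\Gamma(x+m)/\Gamma(x)$, these agree factor by factor with the
functions $L_1,L_2,L_3$ of \cite{KSW}.

\begin{theorem}\label{th:main}
For $1\leq b\leq n-1$,
\begin{equation}\label{eq:first}
\E[\ell_{n,b}]=nL_1(n,b),
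\end{equation}
and for $1\leq b_1\leq b_2\leq n-1$,
\begin{equation}\label{eq:second}
\E[\ell_{n,b_1}\ell_{n,b_2}]
=n\big(1+\Ind{b_1=b_2}\big)L_2(n,b_1,b_2)+nL_3(n,b_1,b_2)\Ind{b_1+b_2\leq n}.
\end{equation}
\end{theorem}

\begin{remark}
The arXiv version of October 2019 of \cite{KSW} states \eqref{eq:second} without
the factor $1+\Ind{b_1=b_2}$. The two statements are identical for $b_1<b_2$.
For $b_1=b_2$ the factor is necessary, because the same block can be observed at
two times in either order. For example, $\ell_{2,1}$ is twice a standard
exponential variable, so $\E[\ell_{2,1}^2]=8$. As $L_2(2,1,1)=1$ and
$L_3(2,1,1)=2$, formula \eqref{eq:second} gives $8$, whereas it would give $6$
without the factor.
\end{remark}

The moments of the spectrum follow from those of the branch lengths.

\begin{corollary}\label{cor:SFS}
For $1\le b\le n-1$ we have $\E[SFS_{n,b}]=\theta nL_1(n,b)$, and for
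$1\leq b_1\leq b_2\leq n-1$,
\begin{align*}
\Cov(SFS_{n,b_1},SFS_{n,b_2})
={}&\theta^2n\big(1+\Ind{b_1=b_2}\big)L_2(n,b_1,b_2)
   +\theta^2nL_3(n,b_1,b_2)\Ind{b_1+b_2\leq n}\\
  &-\theta^2n^2L_1(n,b_1)L_1(n,b_2)+\theta nL_1(n,b_1)\Ind{b_1=b_2}.
\end{align*}
\end{corollary}

\section{Proofs of Section \ref{sec:moments}}\label{sec:proofs}

It remains to sum and integrate the block probabilities. All terms are
nonnegative, so sums, integrals and expectations may be interchanged.

\begin{proof}[Proof of Theorem \ref{th:main} (first moment)]
Insert \eqref{eq:one} in \eqref{eq:length} and substitute $p=e^{-t}$, which
turns $dt$ into $dp/p$ on $(0,1)$. There are $n!/(b!\,(n-b)!)$ sets $B$, and
\eqref{eq:first} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (second moments)]
In the same way, \eqref{eq:length} gives
\begin{equation*}
\E[\ell_{n,b_1}\ell_{n,b_2}]=\sum_{|B_1|=b_1,\,|B_2|=b_2}\int_0^1\!\!\int_0^1
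\P(B_1\in\Pi(t_1),\,B_2\in\Pi(t_2))\,\frac{dp_2\,dp_1}{p_1p_2}.
\end{equation*}
If two blocks intersect, the earlier one is contained in the later one. Since
$b_1\leq b_2$, only three cases contribute.

i) $B_1\cap B_2=\emptyset$. There are $n!/(b_1!\,b_2!\,(n-b_1-b_2)!)$ such pairs
if $b_1+b_2\leq n$, and none otherwise. By \eqref{eq:disjoint} they contribute
$nL_3(n,b_1,b_2)\Ind{b_1+b_2\leq n}$.

ii) $B_1\subseteq B_2$ and $t_1\leq t_2$. There are
$n!/(b_1!\,(b_2-b_1)!\,(n-b_2)!)$ such pairs, and by \eqref{eq:nested} they
contribute $nL_2(n,b_1,b_2)$.

iii) $B_1=B_2$ and $t_1>t_2$. This occurs only if $b_1=b_2$, and by symmetry it
then contributes the same amount as ii).

Adding the three contributions gives \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:SFS}]
Given the coalescent, the $SFS_{n,b}$ are independent Poisson variables with
means $\theta\ell_{n,b}$. Hence $\E[SFS_{n,b}]=\theta\,\E[\ell_{n,b}]$ and
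\begin{equation*}
\Cov(SFS_{n,b_1},SFS_{n,b_2})=\theta^2\Cov(\ell_{n,b_1},\ell_{n,b_2})
+\theta\,\E[\ell_{n,b_1}]\Ind{b_1=b_2},
\end{equation*}
and Theorem~\ref{th:main} applies.
\end{proof}

\end{document}
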